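# A Pattern Theorem for Site Trees and Other Hereditary Lattice Clusters

Claude

*Autonomous unpublished manuscript*

**Abstract**

Madras (1999) proved that a local pattern which is possible in large lattice animals or bond trees appears with positive density in nearly all of them. He left open the corresponding statements for site trees and for hyperbolic lattices. We prove the pattern theorem for site trees, and for every family of site animals that is closed under taking connected subsets and under joining by a single bond. The lattices covered include $\mathbf Z^d$ for every $d\ge2$, the triangular, hexagonal and centered cubic lattices, and all regular hyperbolic tilings. For these families we also show that the number $a_n$ of $n$-site clusters satisfies $a_{n+1}/a_n=\lambda+O(\sqrt{(\log n)/n})$, where $\lambda$ is the growth constant.

## 1 Introduction

A *site animal* is a finite connected induced subgraph of a lattice $L$, and a *site tree* is a site animal without cycles. On $\mathbf Z^2$ these are the polyominoes and the tree-like polyominoes. Site trees model branched polymers in which monomers can be neighbours only if they are chemically bonded.

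A pattern theorem asserts that all but an exponentially small fraction of the clusters of size $n$ contain at least $\epsilon n$ copies of a given local configuration. Kesten (1963) proved one for self-avoiding walks. Madras (1999) proved one for bond animals, site animals and bond trees, and deduced that the ratio of consecutive counts converges. Van der Hofstad and Kager (2008) treated clusters in random fields of finite energy. Madras and Peters (2026) recently removed a hypothesis from the ratio limit theorem.

Madras's proof rests on his axiom (CA4), which says that any cluster can be rebuilt inside a bounded box so as to display the pattern. For a site tree, emptying a box leaves many components, and a site added to reconnect them may close a cycle. Madras therefore left site trees open, and he also asked about hyperbolic lattices. Neither case appears in the list of known pattern theorems in Madras and Peters (2026, Theorem 4).

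The following is a special case of our results.

**Theorem 1.1** *Let $L$ be $\mathbf Z^d$ with $d\ge2$, or the graph of a regular hyperbolic tiling. Let $a_n$ count the site trees with $n$ sites up to translation.*

*(i) If a pattern occurs in arbitrarily large site trees, then for some $\epsilon>0$ the fraction of $n$-site trees containing at most $\epsilon n$ translates of it is exponentially small.*

*(ii) The limit $\lambda=\lim a_n^{1/n}$ exists, and*
$$\frac{a_{n+1}}{a_n}=\lambda+O\left(\sqrt{\frac{\log n}{n}}\right).$$

The general results replace (CA4) by two closure properties. They allow nonlocal constraints such as planarity, and they allow repulsive weights. They require a geometric condition on the lattice, which cannot simply be dropped: part (i) is false on the Kagome lattice.

Part (ii) also holds for all site animals, and its error bound appears to be new even for polyominoes. For comparison, Kesten obtained $O(n^{-1/3})$ for the two-step ratio of walks, and van der Hofstad and Kager obtained rates when the cluster size has a stretched exponential tail.

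We use Madras's method of counting many simultaneous insertions, and Kesten's method of exchanging two patterns. Our closure properties are lattice analogues of those in McDiarmid, Steger and Welsh (2006). The new step is to find room for the insertions. We show that a cluster can either be cut into large pieces in which pruning creates room, or be cut in so many ways that such clusters must be exponentially rare.

Section 2 gives the definitions and results, and Section 3 gives examples in parallel subsections. Section 4 proves the theorems, and Section 5 discusses what remains open.

## 2 Definitions and Results

Let $L$ be an infinite, connected, locally finite graph. Write $B(x,r)$ for the closed ball in the graph metric. An *animal* is a nonempty finite connected set of sites, identified with the subgraph it induces. Two sets are *adjacent* if some bond joins them. They are *bridged* if they are disjoint and exactly one bond joins them. A *ray* is a one-way infinite induced path.

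**2.1 Lattices and translation:**

Fix a group $\Gamma$ of automorphisms of $L$, whose elements we call *translations*. We assume three Lattice Axioms.

> (LA1): $\Gamma$ has finitely many orbits on the sites and preserves a total order on the sites.

It follows that the degrees have a finite maximum $\Delta$, and that $v(r)=\max_x|B(x,r)|$ is finite. A translation preserving a nonempty finite set fixes its least site. It then preserves every ball about that site, and so is the identity.

> (LA2): Deleting finitely many sites from $L$ leaves exactly one infinite component.

Thus every finite set lies in a finite set with connected complement.

> (LA3): For every $R$ there is a $k$ with the following property. Given animals $A$ and $A'$, we can translate $A'$ and find a site tree $Y$ with $|Y|\le k$ so that
>
> (i) $A$ and $A'$ are disjoint and nonadjacent, and each is bridged with $Y$;
>
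> (ii) for some $x\in Y$, one component of $(A\cup Y\cup A')\setminus B(x,R)$ contains $A\cup A'$.

Informally, two animals can be concatenated by a bounded connector having a long side branch.

**2.2 Clusters and weights:**

Let $wt$ be a nonnegative, translation invariant function on animals that is positive on single sites. We assume:

> (W): If $A$ and $A'$ are disjoint adjacent animals, then $wt(A\cup A')\le wt(A)\,wt(A')$, with equality if they are bridged.

A *cluster* is an animal of positive weight. Every site tree is a cluster, since its weight is the product of the weights of its sites.

Sums over animals are always taken up to translation. Put
$$\mathcal G_n=\sum_{|G|=n}wt(G),\qquad \lambda=\limsup_{n\to\infty}\mathcal G_n^{1/n}.$$
Geodesic paths show that $\mathcal G_n>0$ and $\lambda>0$. Bounded degree and (W) give $\lambda<\infty$.

**2.3 Patterns:**

A *pattern* is a pair $P=(P_1,P_2)$ of disjoint finite sets of sites, with $P_1\ne\emptyset$. A set $G$ *contains* $P$ if $P_1\subset G$ and $P_2\cap G=\emptyset$. As in Madras (1999), $P$ is *proper* if arbitrarily large clusters contain it. Conditions on bonds would add no generality, because a proper pattern involving bonds is implied by a proper pattern of sites.

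A *tail* of an animal $A$ is a ray $r_1,r_2,\dots$ that is bridged with $A$ by a bond at $r_1$. A pattern $P$ is *extendable* if some cluster containing $P$ has a tail disjoint from $P_2$. Extendable patterns are proper. The converse holds on all our Euclidean and hyperbolic examples (Proposition 3.3).

**2.4 The Pattern Theorem:**

Let $\mathcal G_n[\le m,P]$ be the total weight of the $n$-site clusters containing at most $m$ translates of $P$.

**Theorem 2.1** *Assume (LA1)–(LA3) and (W). For every extendable pattern $P$ there is an $\epsilon>0$ such that*
$$\limsup_{n\to\infty}\big(\mathcal G_n[\le\epsilon n,P]\big)^{1/n}<\lambda .$$

**2.5 Ratio Limit Theorem:**

**Theorem 2.2** *Assume (LA1)–(LA3) and (W). There is a constant $C$ such that*
$$\left|\frac{\mathcal G_{n+1}}{\mathcal G_n}-\lambda\right|\le C\sqrt{\frac{\log n}{n}}\qquad\text{for all }n\ge2.$$

## 3 Examples

**3.1 Lattices:**

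We consider three kinds of lattice.

(a) *Euclidean lattices of dimension at least two.* We include every periodic lattice whose translations act transitively on sites, such as the hypercubic, triangular, body-centered cubic, face-centered cubic and spread-out lattices. We also include the hexagonal and diamond lattices, the slabs $\mathbf Z^j\times\{0,\dots,M\}^{d-j}$ with $j\ge2$, and Madras's rectangular and dead-end lattices. The last two arise from $\mathbf Z^2$ by subdividing bonds and by attaching pendant sites, respectively.

(b) *Regular tilings of the hyperbolic plane* by compact polygons. Here $\Gamma$ is a torsion-free subgroup of finite index in the orientation-preserving symmetry group.

(c) *Cayley graphs of finitely generated, one-ended, left-orderable groups*, with the group acting on the left.

**Proposition 3.1** *All these lattices satisfy (LA1)–(LA3).*

The side branch in (LA3) will come from the following path.

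**Lemma 3.2** *Assume (LA2). Given a site $x$, an integer $R\ge1$ and two rays, there is a finite induced path $Z$ from $x$ that meets $B(x,R)$ exactly in its first $R+1$ sites. It can be chosen to contain sites arbitrarily far out on each of the two rays.*

**Proof:** Let $\sigma,\omega$ be rays, and let $F$ be a finite set meeting $\sigma$. Let $I$ be the part of $\sigma$ up to its last site in $F$, and let $y$ be the next site. Choose a finite set $F'$, with connected complement, containing $F$, $I$ and the neighbours of $I$.

Follow $\sigma$ from $y$ until it leaves $F'$, and continue outside $F'$ to a final segment of $\omega$. The resulting connected set misses $F\cup I$, and only its site $y$ is adjacent to $I$. Append to $I$ a geodesic ray of this set starting at $y$. We obtain a ray that begins with $I$, then avoids $F$, and eventually follows $\omega$.

Apply this to a geodesic ray from $x$, with $F=B(x,R)$ and the first given ray. Add to $F$ a distant site of that ray lying on the new ray, and repeat with the second given ray. Then truncate. □

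**Proof of Proposition 3.1:** For (LA1), use lexicographic order in (a) and the group order in (c). In (b), $\Gamma$ acts freely and is the fundamental group of a closed orientable surface, so it is left-orderable (see Clay and Rolfsen (2016)). Order each orbit accordingly, and list the orbits one after another. Axiom (LA2) is assumed in (c). In (a) and (b) it holds by quasi-isometry with a Euclidean space of dimension at least two or with the hyperbolic plane.

For (LA3), we describe a *concatenation* in each case. Given $A$ and $A'$, it translates $A'$ to be disjoint from and nonadjacent to $A$, and supplies an induced path of bounded length bridged with both. We first concatenate $A$ with a path $Z$ from Lemma 3.2, obtaining a connector $\pi_1$. We then concatenate $A\cup\pi_1\cup Z$ with $A'$, obtaining $\pi_2$. The set $Y=\pi_1\cup Z\cup\pi_2$ satisfies (LA3) provided that
$$\pi_2\text{ is not adjacent to }A,\qquad (A\cup\pi_1\cup\pi_2\cup A')\cap B(x,R+1)=\emptyset. \tag{1}$$
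Indeed, removing $B(x,R)$ then removes only a pendant segment of $Z$.

*Case (a).* Let $h$ be a linear functional, and let $\rho$ be its largest increment along a bond. Call $h$ *exposing* if, for some constant $c>0$, every animal $A$ has a tail satisfying
$$h(r_i)\ge\max_Ah+i/c-c\qquad(i\ge1). \tag{2}$$
We claim that the coordinates in the unbounded directions can be chosen so that each of them, and its negative, is exposing.

Suppose that each site has exactly one neighbour with increment $\rho$ and exactly one with increment $-\rho$. Following increments $\rho$ from a maximizer of $h$ on $A$ then gives a tail, so $\pm h$ are exposing. This applies to generic functionals on transitive lattices. It also applies to the zigzag directions of the regularly embedded hexagonal and diamond lattices, and to the unbounded coordinates of a slab.

For the rectangular and dead-end lattices, take a rightmost site of $A$ among those of the original square lattice. Follow its horizontal line to the right, starting at the first site outside $A$. If $A$ has no original site, move first to the right or upper end of its subdivided bond, or to the base of its pendant site. The other three directions are similar. This proves the claim.

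Now fix $h$ with $\pm h$ exposing. Let every site be within distance $D$ of every orbit, and put $s=(D+2)\rho$. Stop the upward tail of $A$ at its first site $p$ with $h(p)\ge\max_Ah+s$. Stop the downward tail of $A'$ at its first site $p'$ with $h(p')\le\min_{A'}h-s$. Translate $A'$ so that a path of length at most $D$ joins $p$ to $p'$.

By the choice of $s$, the union of these three paths is bridged with each animal, and the animals are nonadjacent. Take a shortest path in this union between the first sites of the tails. It has bounded length, and its $h$-values lie between $\max_Ah-c$ and $\min_{A'}h+c$.

Choose $Z$ so that $h$ ranges on it more than $(R+1)\rho+c$ above and below $h(x)$. Then $A\cup\pi_1$ lies below the level $h(x)-(R+1)\rho$, and $\pi_2\cup A'$ lies above $h(x)+(R+1)\rho$. This gives (1).

*Case (b).* Write $|uv|$ for hyperbolic distance. Let $a$ be the bond length and $q\ge3$ the degree. Given an animal $A$ and a point $c$, let $u$ be a site of $A$ farthest from $c$. We choose $c$ so that $r=|cu|>0$.

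Some bond $uy$ makes an angle at most $\pi/q$ with the outward radial direction at $u$. If $u'\ne u$ is another neighbour of $y$, then the isosceles triangle $uyu'$ has apex angle at least $2\pi/q$. Its base angles are therefore less than $\pi/2-\pi/q$. Since distance from $c$ is convex along geodesics, we get $|cu'|>r$ and $|cy|\ge r+a/2$. Thus $y$ is bridged with $A$. Iteration gives a tail along which the distance from $c$ increases by at least $a/2$ per step.

We need a standard fact. There is a $C_0$ such that, for any points $c,c'$ and sites $p,p'$, we can translate the pair $(c',p')$ to obtain
$$|pp'|\le C_0,\qquad |cc'|\ge|cp|+|p'c'|-C_0. \tag{3}$$
To see this, first move both pairs so that $p$ and $p'$ are within bounded distance of a fixed point $o$. Choose $f,f'\in\Gamma$ with no common boundary fixed point. The minimum of $|oc|+|o\,gc'|-|c\,gc'|$ over $g\in\{1,f,f'\}$ is uniformly bounded. Otherwise, along some sequence, $c,c',fc',f'c'$ would converge to one boundary point, which $f$ and $f'$ would both fix. This proves (3).

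Given $A,A'$, choose centres $c,c'$, with corresponding radii $r,r'$. Stop the tails at their first sites $p,p'$ with $|cp|\ge r+s$ and $|c'p'|\ge r'+s$. Arrange (3), and join $p$ to $p'$ by a lattice path whose length is bounded independently of $s$.

Fix $s$ sufficiently large. By (3), each animal together with its stopped tail is at distance at least $2a$ from the other animal's disc. The middle path is at least that far from both discs. A shortest path in the union of the three paths gives a concatenation with the connector outside both discs. Moreover, $A$ and the connector lie within distance $|cc'|+C_1$ of $c$, for a constant $C_1$.

Fix $H>C_1+(R+1)a$. Let $Z$ contain sufficiently distant sites $z_1,z_2$ on rays converging to different boundary points. The hyperbolic law of cosines then gives $\max_i|cz_i|\ge|cx|+H$ for every $c$. In the first concatenation, use $x$ as the centre for $Z$. In the second, retain the centre $c$ of $A$ for $A\cup\pi_1\cup Z$. Both these discs contain $B(x,R+1)$, and the second tail starts from a site of $Z$. Hence (1) holds.

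*Case (c).* Let $s$ be the largest element of the symmetric generating set. The largest neighbour $y$ of an animal $A$ exceeds every site of $A$, and its only neighbour in $A$ is $ys^{-1}$. The smallest neighbour has the corresponding properties. Translate $A'$ so that its smallest neighbour is the largest neighbour of $A$, and use this single site as the connector.

Repeated right multiplication by the largest or smallest generator produces a monotone ray. We may therefore choose $Z$ to have sites both above and below all of $B(x,R+1)$. Then $A\cup\pi_1$ lies below this ball and $\pi_2\cup A'$ lies above it. No neighbour of $A$ exceeds $\pi_1$, so (1) holds. □

**3.2 Clusters and weights:**

Consider a translation invariant family of animals that contains the single sites. Its indicator satisfies (W) if the family is closed under taking connected subsets and unions of bridged pairs. Examples are all site animals, site trees, planar animals, bipartite animals, and animals with no cycle shorter than a given length.

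We may multiply such an indicator by positive periodic site weights. We may also multiply it by $y^{\mathrm{cyc}(G)}$, where $0<y\le1$ and $\mathrm{cyc}(G)$ counts independent cycles.

Madras's collapse weight for a site animal is $z_s^{\mathrm{solv}(G)}$, where $\mathrm{solv}(G)$ counts the bonds with exactly one endpoint in $G$. We have
$$\mathrm{solv}(G)-2=\sum_{x\in G}(\deg_L x-2)-2\,\mathrm{cyc}(G).$$
Up to a constant factor, these weights are therefore covered for site trees for all $z_s>0$, and for the other families when $z_s\ge1$.

**3.3 Patterns:**

**Proposition 3.3** *On the lattices in (a) and (b), every proper pattern is extendable.*

**Proof:** Take a very large cluster containing $P$. In (a), one of the exposing coordinates or its negative has a very large maximum on this cluster, so the tail in (2) misses $P_2$. In (b), the tail constructed from a fixed centre stays outside a very large disc. □

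**3.4 The Pattern Theorem:**

On the lattices in (a) and (b), Theorem 2.1 thus holds for every proper pattern. In particular, Theorem 1.1(i) follows. Taking $P=(A,\emptyset)$ shows that forbidding any one site tree $A$ strictly lowers the growth constant of site trees.

The Kagome lattice satisfies (LA1) and (LA2). Any three neighbours of one of its sites include an adjacent pair, so all its site trees are paths. The leaf pattern $V$ defined in Section 4.4 is extendable, but it occurs at most twice in a path. Hence Theorem 2.1 is false without (LA3).

**3.5 Ratio Limit Theorem:**

Theorem 2.2 applies to every weight of Section 3.2 on every lattice of Section 3.1. This includes Theorem 1.1(ii), and the same estimate for polyominoes and polycubes.

## 4 Proofs of Theorems

Here is the idea of the proof of Theorem 2.1. Call a site loose if pruning small branches empties a ball around it. A pattern can then be grown in that ball. We use this even when the site becomes loose only after the cluster is cut into large pieces. Other pieces may then be in the way, so we allow pieces to overlap. This barely changes the growth rate, and an overlap records an insertion just as well as a pattern does.

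The remaining clusters have a positive fraction of their bonds on long thin strands. Cutting about one such bond in $K$ gives about $K$ choices per cut. The cut ends can be recovered from the pieces at constant cost per cut. A concatenation argument shows that pieces with few loose sites have too little total weight to account for all these choices.

Replacing $wt(G)$ by $\lambda^{-|G|}wt(G)$, we assume from now on that $\lambda=1$. A set of clusters is *negligible* if the total weight of its $n$-site members decays exponentially. The constant $C$ may change from line to line. It may depend on $L$, $wt$, $P$ and the parameter $M$ below, but not on $n,K,\eta,\delta$ or $\epsilon$.

**4.1 Preliminaries:**

If $G$ is partitioned into animals $G_1,\dots,G_m$, then (W) and induction give
$$wt(G)\le\prod_iwt(G_i). \tag{4}$$
In particular, $wt(G)\le C^{|G\setminus A|}wt(A)$ for animals $A\subset G$.

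Order the bonds lexicographically by their endpoints, and let $\tau(G)$ be the minimal spanning tree of $G$ for this order. This choice commutes with translations. A *subtree* of $G$ means a nonempty subset that is connected in $\tau(G)$. A nonempty intersection of subtrees is a subtree.

If $A$ is a subtree, then $\tau(A)$ is the restriction of $\tau(G)$ to $A$. Indeed, each omitted bond of $A$ is the largest on its fundamental cycle, and that cycle lies in $A$.

Fix an extendable pattern $P$, a cluster $\Lambda$ containing it, and a tail of $\Lambda$ missing $P_2$. Our *limbs* are $\Lambda$ and the singletons $\{u\}$ with $u\in P_2$. Give each singleton a tail by following a geodesic ray.

Choose a finite set $F$ with connected complement that meets every orbit and contains all sites within distance one of $\Lambda\cup P_2$. For each limb and each $z\notin F$ adjacent to $F$, fix a shortest path from the first site of the tail to $z$, within the union of the tail and $L\setminus F$. This path is induced and is bridged with the limb. For the limb $\Lambda$, it misses $P_2$. Let $R$ exceed by one the diameter of the union of $F$ and these finitely many paths.

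For $M\ge R$, call $x\in G$ *$M$-loose* if $G$ has a subtree $G_x$ with
$$G\setminus B(x,M)\subset G_x\subset G\setminus B(x,R).$$
Take $k\ge R$ as in (LA3), and let $\ell(G)$ be the number of $k$-loose sites of $G$.

The next lemma refines the concatenation bound of Klarner (1967). A similar doubling step appears in Madras (1995).

**Lemma 4.1** *For every $l\ge0$,*
$$\sum_{G:\ \ell(G)\le l}wt(G)\le C(l+1),$$
*where the sum includes all sizes. In particular, $\sum_{j\le n}\mathcal G_j\le Cn$.*

**Proof:** Form $G=A\cup Y\cup A'$ by (LA3). Then $wt(G)\ge C^{-1}wt(A)wt(A')$. The site $x$ in (LA3)(ii) is $k$-loose, as witnessed by the component containing $A\cup A'$.

Suppose that $y\in A$ is $k$-loose in $G$ and has distance more than $k+1$ from $Y$. Then $G_y\cap A$ contains the endpoint in $A$ of the bond to $Y$. It is therefore a subtree witnessing that $y$ is $k$-loose in $A$. The same holds for $A'$. Thus $\ell(G)\le\ell(A)+\ell(A')+C_1$ for some $C_1\ge1$.

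Given $G$, we recover $(A,A')$ by choosing the loose site $x$, the set $Y\subset B(x,k)$, and an order of the two components of $G\setminus Y$. Let $W(N,l)$ be the total weight of animals with $|G|\le N$ and $\ell(G)\le l$. We have shown that
$$W(N,l)^2\le C_2(2l+C_1)\,W(2N+k,2l+C_1).$$
Consequently, the numbers
$$w_j=\frac{W\big(2^j(N+k)-k,\ 2^j(l+C_1)-C_1\big)}{2^{j+2}C_2(l+C_1)}$$
satisfy $w_j^2\le w_{j+1}$. Since $\lambda=1$, we have $\limsup_j w_j^{2^{-j}}\le1$. Hence $w_0\le1$. Now let $N\to\infty$. □

An *assembly* consists of $m$ animals, called members, and $m-1$ distinct bonds, called links. Each link joins a site of one specified member to a site of another, and the links form a tree on the members. Members may overlap. The size of an assembly is the sum of the sizes of its members, and its weight is the product of their weights.

A *slot* consists of a member, one of its sites, and a bond at that site. Choose a root member and list the members breadth first, taking the children of each member in the translation invariant order of its slots. Up to translation, the assembly is determined by:

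- the list of translation classes of the members;
- for each nonroot member, its *entry site*, where the link from its parent ends;
- the set of $m-1$ slots at which links leave parents.

Indeed, the $j$th chosen slot and the entry site of member $j+1$ determine the position of that member.

Consider assemblies with $m$ members and size at most $N$. There are $\binom Nm$ choices for the sizes $n_i$ of the members, and at most $\binom{\Delta N}{m-1}$ choices of slots. By Lemma 4.1, the classes and entry sites contribute at most $\prod_i n_i\mathcal G_{n_i}\le(CN^2/m^2)^m$. The total weight is thus at most $(CN/m)^{4m}$. For $0<\delta<1$, the assemblies with size at most $N$ and at most $\delta N$ members therefore have total weight at most
$$N(C/\delta)^{4\delta N}. \tag{5}$$

**4.2 Pieces with many loose sites:**

**Lemma 4.2** *Let $X$ be a nonempty set of $M$-loose sites of a cluster $G$, at mutual distances greater than $2M+1$. For each $x\in X$, choose a limb $\Lambda_x$ and a translation $g_x$ with $x\in g_xF$. Then there is a cluster $G'$ such that*

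*(i) $G'$ agrees with $G$ outside $\bigcup_{x\in X}B(x,M)$;*

*(ii) $g_x\Lambda_x\subset G'$ for each $x\in X$, and $G'$ misses $g_xP_2$ whenever $\Lambda_x=\Lambda$;*

*(iii) $wt(G')\ge C^{-|X|}wt(G)$.*

**Proof:** The sets $D_x=G\setminus G_x\subset B(x,M)$ are pairwise disjoint and nonadjacent, and none equals $G$. Since $G$ is connected, $G_*=\bigcap_xG_x$ is nonempty and hence a subtree. Each $G_*\cup D_x$ is also a subtree.

Fix $x$, and let $H$ be the component of $(G_*\cup D_x)\setminus g_xF$ containing $G_*$. Since $x\in D_x\cap g_xF$, some $z\in H$ is adjacent to $g_xF$. Follow the translated fixed path from $g_x\Lambda_x$ towards $z$. Stop at its first site $y$ adjacent to $H$, and call the resulting path $\pi_x$. Then $g_x\Lambda_x\cup\pi_x$ is disjoint from $H$, and $y$ is its only site adjacent to $H$.

The neighbours of $y$ lie in $B(x,R)$, so none is in $G_*$. Take a shortest path $\sigma_x$ in $H$ from $G_*$ to the set of neighbours of $y$. Then $G_*\cup\sigma_x$ contains exactly one neighbour of $y$.

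The animal $G''=G_*\cup\bigcup_x\sigma_x$ omits at most $v(M)|X|$ sites of $G$. By (4), $wt(G'')\ge C^{-|X|}wt(G)$. The clusters $g_x\Lambda_x\cup\pi_x$ are pairwise nonadjacent, each is bridged with $G''$, and their weights are bounded below. Let $G'$ be their union with $G''$, and apply the equality in (W). □

**Proposition 4.3** *For every $M\ge R$ and $\eta>0$, there are $\epsilon,\delta>0$ such that the clusters $G$ with both of the following properties form a negligible set. Here $n=|G|$.*

*(i) $G$ contains at most $\epsilon n$ translates of $P$.*

*(ii) $G$ has a partition into at most $\delta n$ animals in which at least $\eta n$ sites are $M$-loose in their own parts.*

**Proof:** For each such $G$, fix a partition and links that make it an assembly. Require $2\delta v(M)\le\eta/2$. Then at least $\eta n/2$ of the loose sites are farther than $M$ from all endpoints of links. Among them, fix a set $X$ with mutual distances greater than $2M+1$ and
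$$|X|\ge\alpha n,\qquad \alpha=\frac{\eta}{2v(2M+1)}.$$

Let $j=\lceil\epsilon n\rceil$, and choose $X'\subset X$ with $|X'|=j$. For each $x\in X'$, fix $g_x$ with $x\in g_xF$. If a member other than the one containing $x$ occupies a site $g_xu\in g_xP_2$, choose the limb $\{u\}$. Otherwise choose $\Lambda$. Apply Lemma 4.2 to each member that meets $X'$.

The links survive, so we obtain an assembly of weight at least $C^{-j}wt(G)$. Its size is at most $2n$ if $\epsilon$ is small and $n$ is large.

Call a site *marked* if it belongs to two members, or if it belongs to $gP_1$ for some translate $gP$ contained in the union of the members. Within $B(x,M)$, only the member containing $x$ has changed. Our choice of limb therefore puts a mark in $B(x,R)$ for every $x\in X'$.

Originally there were at most $|P_1|\epsilon n$ marks, and each modification creates at most $C$ more. Thus there are at most $Cj$ marks. Given the new assembly, there are consequently at most $C^j$ possibilities for $X'$. There are then at most $2^{v(M)j}$ possibilities for $G$, since $G$ equals the union of the members outside the modified balls.

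If $S_n$ is the total weight of the $n$-site clusters under consideration, (5) now gives
$$(\alpha n/j)^jS_n\le C^j\cdot2n(C/\delta)^{8\delta n}.$$
Choose $\epsilon$ so small that $\alpha n/j\ge e^2C$ for large $n$. Then choose $\delta$ so small that $2n(C/\delta)^{8\delta n}\le e^{\epsilon n}$ for large $n$. It follows that $S_n\le e^{-\epsilon n}$. □

**4.3 Clusters with long thin strands:**

Call a site $u$ of a tree an *$(M,K)$-tip* if there is a path $u=u_0,\dots,u_K$ with the following property. For each $j<K$, every site whose nearest path site is $u_j$ lies within distance $M+j/2$ of $u_j$. Distances in this definition are measured in the tree.

**Lemma 4.4** *If $K>4M$, then $\tau(G)$ has at most $4v(4M)|G|/K$ tips.*

**Proof:** Let $u,u'$ be tips at tree distance $D\le K/2$. Let $u_j$ be the site on the path of $u$ nearest to $u'$, and put $i=D-j$. Then $i\le M+j/2$.

Every site on the same side of the bond $u_ju_{j+1}$ as $u$ is within distance $D+M<K$ of $u'$. The path of $u'$ must therefore cross this bond. Its site nearest to $u$ is then $u_j=u'_i$, so $j\le M+i/2$. Adding the two inequalities gives $D\le4M$.

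Take a maximal set of tips at mutual tree distances greater than $K/2$. The initial segments of $\lfloor K/4\rfloor+1$ sites of their paths are disjoint, so this set has at most $4|G|/K$ elements. Every tip is within distance $K/2$, and hence within $4M$, of one of them. □

A bond $e$ of $\tau(G)$ is *$(M,K)$-good* if each of its endpoints is an $(M,K)$-tip of its component of $\tau(G)-e$. Put $b=1/(2v(R))$.

**Proposition 4.5** *For every $M\ge1$ there is an $\eta>0$ such that, for every sufficiently large $K$, the clusters $G$ with both of the following properties form a negligible set. Here $n=|G|$.*

*(i) $G$ has at least $bn/2$ bonds that are $(M,K)$-good.*

*(ii) Every partition of $G$ into at most $n/K$ animals $G_i$ satisfies $\sum_i\ell(G_i)<\eta n$.*

**Proof:** Fix the two witnessing paths for each good bond. Say that two good bonds *conflict* if one lies on a path of the other. The conflict graph has average degree at most $4K$, so at least $bn/4$ good bonds have at most $8K$ conflicts.

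Let $n$ be large, and put $m=\lfloor bn/(100K)\rfloor$. Choose $m$ of these bonds successively, avoiding conflicts. At each step there are at least $bn/4-9Km\ge Km$ choices. Hence there are at least $(Km)^m/m!\ge K^m$ conflict-free sets of size $m$.

Deleting such a set from $\tau(G)$ partitions $G$ into $m+1\le n/K$ subtrees $G_i$. With the deleted bonds as links, these form an assembly of weight at least $wt(G)$. The assembly determines both $G$ and the deleted set. Every endpoint of a link is a tip of the corresponding $\tau(G_i)$, because its witnessing path survives and the side branches can only shrink.

We now count these assemblies. The list of members determines their tips, and by Lemma 4.4 there are at most $4v(4M)n/K\le Cm$ tips in all. Given the list, the entry sites and slots can therefore be chosen in at most $C^m$ ways.

For $t\ge1$, Lemma 4.1 gives
$$\sum_Awt(A)e^{-\ell(A)/t}\le\sum_{q\ge1}e^{1-q}C(qt+1)\le Ct.$$
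Take $t=\eta K$, with $K\ge1/\eta$. By (ii), the total weight of the possible lists is at most $e^{n/K}(C\eta K)^{m+1}$.

Since $n/K\le Cm$, the total weight $S_n$ of the $n$-site clusters under consideration satisfies
$$K^mS_n\le(C\eta K)^{m+1}.$$
Here $C$ is independent of $\eta$ and $K$. Choosing $\eta=1/(2C)$ gives $S_n\le K2^{-m}$. □

The next lemma shows that the two propositions cover all clusters.

**Lemma 4.6** *Let $I=36v(R)$. Suppose that positive integers satisfy $M_{i+1}=IK_i>M_i$ for $1\le i\le I$. Then every animal of sufficiently large size $n$ has either*

*(i) at least $n/2$ sites that are $(R+M_{I+1})$-loose, or*

*(ii) at least $bn/2$ bonds that are $(M_i,K_i)$-good, for some $i\le I$.*

**Proof:** Root $\tau(G)$. The *height* of a site is its greatest distance to a descendant. Call a site *high* if its height is at least $M_{I+1}$. For large $n$, the root is high.

Suppose that fewer than $bn$ sites are high. Then at least $n/2$ sites $x$ have no high site in $B(x,R)$. For such an $x$, delete the sites of $G\cap B(x,R)$ and all their descendants. What remains is a subtree, and every deleted site lies in $B(x,R+M_{I+1})$. This gives (i).

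Suppose instead that at least $bn$ sites are high. Connect each site having children to one child of greatest height. This is the usual long-path decomposition, and we call its paths *strands*. The top of a strand with $s$ sites has height $s-1$.

For some $i\le I$, the strands with sizes in $(M_i,M_{i+1}]$ contain at most $n/I$ sites altogether. Call these strands *medium*, and call larger strands *long*. Write $M=M_i$ and $K=K_i$.

The long strands contain all high sites, and there are at most $n/(IK)$ of them. Thus at least $bn-3n/I$ of their bonds have $K$ further bonds of the same strand on each side. For each such bond, use these two stretches as witnessing paths.

The tip condition can fail at $u_j$ only if another strand hangs from $u_j$ and has size $s>M+j/2$. That strand is medium or long, and $j<\min(2s,K)$. It therefore spoils at most $2\min(2s,K)$ bonds. In total, medium strands spoil at most $4n/I$ bonds and long strands spoil at most $2n/I$. At least $bn-9n/I=bn/2$ good bonds remain. □

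**Proof of Theorem 2.1:** Start with $M_1=1$. Given $M_i$, take $\eta_i$ from Proposition 4.5. Take $\epsilon_i,\delta_i$ from Proposition 4.3 with parameters $(k,\eta_i)$. Choose $K_i>\max(M_i,1/\delta_i)$ large enough for Proposition 4.5, and put $M_{i+1}=IK_i$.

After $I$ steps, take $\epsilon_0$ from Proposition 4.3 with parameters $(R+M_{I+1},1/2)$. Let $\epsilon=\min_{0\le i\le I}\epsilon_i$.

Consider a cluster of large size $n$ containing at most $\epsilon n$ translates of $P$. In case (i) of Lemma 4.6, Proposition 4.3 applies with the partition into one part. In case (ii), suppose that some partition into at most $n/K_i\le\delta_in$ parts has at least $\eta_in$ sites that are $k$-loose in their parts. Then Proposition 4.3 applies again. If there is no such partition, Proposition 4.5 applies.

All these clusters thus lie in a finite union of negligible sets. □

**4.4 The rate of convergence:**

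**Proof of Theorem 2.2:** We first show that, whenever $m\ge1$ and $n>\Delta m$, there are $j,j'\in[m,\Delta m]$ such that
$$\mathcal G_n\le n^C\mathcal G_{n-j},\qquad \mathcal G_n\ge n^{-C}\mathcal G_{n-j'}. \tag{6}$$
Cutting arguments of this kind appear in Janse van Rensburg (1992), Madras (2017) and Bui (2022).

In a rooted spanning tree, a smallest descendant set with at least $m$ sites has at most $\Delta m$ sites. Cutting it off gives
$$\mathcal G_n\le\sum_{j=m}^{\Delta m}\Delta nj\,\mathcal G_j\mathcal G_{n-j}.$$
Lemma 4.1 now yields the first inequality of (6). Removing a leaf similarly gives $\mathcal G_n\le Cn\mathcal G_{n-1}$.

Put $\mu=\max_{m\le j\le\Delta m}\mathcal G_j$. Repeated cutting partitions an animal of size $N>\Delta m$ into a root member of size at most $\Delta m$ and $q\ge1$ members with sizes in $[m,\Delta m]$. Here $N\le2q\Delta m$. Counting assemblies gives
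$$\mathcal G_N\le Cm\sum_{q\ge N/(2\Delta m)}(\Delta^2m^2\mu)^q\binom{2\Delta^2mq}{q}
\le Cm\sum_{q\ge N/(2\Delta m)}(2e\Delta^4m^3\mu)^q.$$
Since $\lambda=1$, this forces $\mu\ge(2e\Delta^4m^3)^{-1}$.

Let $j'$ attain the maximum defining $\mu$. The concatenation and recovery in Lemma 4.1, followed by removal of at most $k$ leaves, give
$$\mathcal G_{j'}\mathcal G_{n-j'}\le Cn\sum_{i=1}^k\mathcal G_{n+i}\le n^C\mathcal G_n.$$
This proves the second inequality of (6). Iterating it with $m=\lfloor n/(2\Delta)\rfloor$ yields
$$\mathcal G_n\ge\exp(-C\log^2n)\qquad(n\ge2). \tag{7}$$

Next we use Kesten's exchange argument. Take a geodesic ray $r_0,r_1,\dots$, and define
$$U=\big(\{r_1\},\,B(r_0,1)\setminus\{r_1\}\big),\qquad
V=\big(\{r_0,r_1\},\,B(r_0,1)\setminus\{r_0,r_1\}\big).$$
Both patterns are extendable. Let $N_U$ and $N_V$ count their translates in a cluster.

Adding the site $gr_0$ is a bijection from $n$-site clusters with a specified occurrence $gU$ to $(n+1)$-site clusters with a specified occurrence $gV$. It multiplies weight by $\theta=wt(\{r_0\})$, and it changes each pattern count by at most $C$. Therefore
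$$\mathcal G_{n+1}\ge\theta\sum_{|G|=n}wt(G)\frac{N_U}{N_V+C},\qquad
\mathcal G_{n-1}\ge\theta^{-1}\sum_{|G|=n}wt(G)\frac{N_V}{N_U+C}.$$

By Theorem 2.1 and (7), both counts exceed a fixed multiple of $n$ except on an exponentially small fraction of the weight. The Cauchy–Schwarz inequality gives
$$\sqrt{\mathcal G_{n+1}\mathcal G_{n-1}}\ge\sum_{|G|=n}wt(G)\sqrt{\frac{N_UN_V}{(N_U+C)(N_V+C)}}\ge\Big(1-\frac Cn\Big)\mathcal G_n.$$
Thus $s_n=\log(\mathcal G_{n+1}/\mathcal G_n)$ satisfies
$$s_n\ge s_{n-1}-C/n\qquad\text{for large }n. \tag{8}$$

Finally, take $m=\lceil\sqrt{n\log n}\,\rceil$. The second inequality of (6), together with (8), gives
$$-C\log n\le\sum_{i=n-j'}^{n-1}s_i\le j'(s_n+Cm/n).$$
The first inequality of (6), applied at $N=n+\Delta m$, gives
$$j(s_n-Cm/n)\le\sum_{i=N-j}^{N-1}s_i\le C\log n.$$
Since $j,j'\ge m$, we conclude that
$$|s_n|\le C\left(\frac{\log n}{m}+\frac mn\right)\le C\sqrt{\frac{\log n}{n}}.$$
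Exponentiating and undoing the normalization proves the theorem. □

## 5 Discussion

Theorem 2.1 establishes the pattern theorem for site trees on the lattices of Section 3.1, with uniform weights and with all of Madras's collapse weights. His theorem remains the one to use for bond clusters and for attractive weights. We do not know whether site trees satisfy a pattern theorem for general attractive weights, where (4) fails.

The Kagome example shows that some condition on the lattice is necessary, but we have not shown that (LA3) is the weakest possible one. Its only use in the proof of Theorem 2.1 is in Lemma 4.1, so any other proof of that lemma would extend the theorem.

We have not proved the law of large numbers for pattern counts that Madras also asked about. Nor do we expect the rate in Theorem 2.2 to be optimal. The conjectured power law correction to $\lambda^n$ suggests an error of order $1/n$.
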